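\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bs}{{\mathbf s}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\begin{document}
\title[Finite Hurwitz orbits]{Finite Hurwitz orbits of tuples of Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A Lefschetz fibration over the disc with $n$ singular fibres is described
by an $n$-tuple of Dehn twists. The braids which lift to the total space,
with a lift trivial over the boundary, form the stabilizer of this tuple
for the Hurwitz action. When is this subgroup of finite index? Jackson
\cite{J1} shows that it is not if two of the vanishing cycles meet more
than once. For the tuples $(T_a,T_b,T_a,\ldots)$ on a torus, with $a$ and
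$b$ meeting once, she finds by computer the indices $3$, $8$, $27$ for
$n=2,3,4$, and proves that the index is infinite for $n\ge5$. Genus one is
studied further in \cite{J2}, and Ito \cite{Ito} had treated pairs of
braids and tuples of $3$-strand braids. Among the tuples coming from an
isolated singularity, the finite orbits are those of the simple
singularities (see \cite{Ebeling}). As far as I know, no classification of
arbitrary tuples was available once the fibre has genus at least two.

This note gives the answer for every fibre: the orbit is finite exactly
when it contains a tuple whose curves meet according to Dynkin diagrams of
types $A$, $D$, $E$. Moreover Jackson's obstruction is the only one, and
the index is given by a product formula.\footnote{Tuples are not
identified under simultaneous conjugation. Finiteness up to conjugation,
which is the relevant notion over the sphere, is a different question and
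is not considered here.} I allow arbitrary nonzero powers of Dehn twists,
which adds the types $B_n$ and $G_2$. The proof attaches a quadratic form
to the tuple and shows that it is positive, by an argument on principal
minors due to Michel \cite{Michel}. This leaves a factorization of a
quasi-Coxeter element in a Weyl group, and geometric intersection numbers
then rule out all but the Coxeter elements. The tools are collected first,
and the theorem is stated after them.

\subsection{Hurwitz action}
The braid group on $n$ strands acts on the $n$-tuples of elements of a
group. Its $i$-th generator and the inverse of that generator replace two
adjacent entries $(x,y)$, in positions $i$ and $i+1$, by
$$(xyx^{-1},x)\qquad\text{and}\qquad(y,y^{-1}xy)$$
respectively. The word {\it orbit} will always refer to this action.

We shall use two standard remarks (see \cite{Humphries,Michel}). The second
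move carries an entry to the left without changing it, so any subsequence
of a tuple begins some tuple of its orbit. Hence a subsequence of a tuple
with finite orbit has finite orbit. Next, the full twist conjugates all
entries by their product. Hence, if the orbit is finite, a nonzero power of
the product commutes with every entry.

\subsection{Twists}
Let $S$ be a compact connected oriented surface, and $\Mod(S)$ its mapping
class group, the boundary being fixed pointwise. A {\it curve} is an
isotopy class of simple closed curves not bounding a disc. We write
$i(a,b)$ for the geometric intersection number, and call $a,b$ {\it
disjoint} if $i(a,b)=0$; this includes the case $a=b$. A {\it twist} is a
power $T_a^k$, $k\ne0$, of a right-handed Dehn twist.

The following facts are in \cite[Chapters 3 and 6]{FM}. A twist determines
its curve $a$ and its exponent $k$, and $fT_a^kf^{-1}=T_{f(a)}^k$. Twists
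about disjoint curves commute, and $T_aT_bT_a=T_bT_aT_b$ if $i(a,b)=1$. For
a suitable sign of the intersection form $\omega$, the twist $T_a^k$ acts
on $H_1(S,\BR)$ by $x\mapsto x-k\,\omega(a,x)[a]$. We have
$|\omega(a,b)|=i(a,b)$ whenever $i(a,b)\le1$. Finally, if the $a_j$ are
pairwise disjoint, the $k_j$ have the same sign, and
$f=\prod_jT_{a_j}^{k_j}$, then for all curves $x,y$
\begin{equation}\label{ineq}
\Bigl|\,i(f(x),y)-\sum_j|k_j|\,i(x,a_j)\,i(a_j,y)\Bigr|\le i(x,y)
\end{equation}
by \cite[Proposition 3.4]{FM}.

Let $\bt=(t_1,\ldots,t_n)$ be a tuple of twists, with $t_j=T_{a_j}^{k_j}$.
Its {\it graph} has vertices $1,\ldots,n$, two of them being joined when
their curves are not disjoint. The {\it components} of $\bt$ are the
subsequences given by the connected components of the graph. A splitting
into two mutually disjoint families of curves persists under Hurwitz moves.
So connectedness is a property of the orbit, and the orbit of $\bt$
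consists of all shuffles of tuples taken from the orbits of its components.
We call $\bt$ {\it bipartite} if it is the concatenation of two tuples,
each having pairwise disjoint curves.

\subsection{Sparse tuples}
\begin{definition}
A tuple of twists is sparse if any two entries $T_a^k,T_b^l$ of any tuple
in its orbit satisfy either $i(a,b)=0$, or $i(a,b)=1$ and $1\le kl\le3$.
\end{definition}
Subsequences of a sparse tuple are sparse. The exponents of a connected
sparse tuple all have the same sign.

{\it A tuple with finite orbit is sparse.} This is the usual growth
argument for two twists (compare \cite{HT,J1}). It suffices to consider a
pair $(T_a^k,T_b^l)$ with finite orbit and $i(a,b)>0$. A nonzero power of
$f=T_a^kT_b^l$ then fixes $a$. Put $\mu=\sqrt{|kl|}\,i(a,b)$ and $x_0=a$,
and obtain $x_1,x_2,\ldots$ by applying alternately $T_b^l$ and $T_a^k$.
Let $u_j=\sqrt{|k|}\,i(x_j,a)$ for $j$ even and $u_j=\sqrt{|l|}\,i(x_j,b)$
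for $j$ odd. Then $u_0=0<u_1$, and \eqref{ineq} gives
$u_{j+1}\ge\mu u_j-u_{j-1}$. If $\mu\ge2$, the $u_j$ increase strictly, so
$f^N(a)=x_{2N}\ne a$ for all $N>0$. Thus $\mu<2$, that is, $i(a,b)=1$ and
$|kl|\le3$. On the plane spanned by $[a]$ and $[b]$, the map $f$ has
determinant $1$ and trace $2-kl$. If $kl<0$ it is hyperbolic, and no
nonzero power of it sends $[a]$ to $\pm[a]$. Hence $kl>0$.

{\it The graph of a sparse bipartite tuple is a forest.} Otherwise pass to
the subsequence given by a shortest cycle. Its curves are
$(a_1,\ldots,a_m,b_1,\ldots,b_m)$, up to reordering each half, where
$m\ge2$ and $b_j$ meets just $a_j$ and $a_{j+1}$ (indices modulo $m$). We
show by induction on $m$ that such a tuple is not sparse. Reordering a half
is a sequence of Hurwitz moves, so we may place $a_1,a_2$ just before
$b_1$. Moving $b_1$ to the left across them replaces it by
$x=T_{a_1}^{k_1}T_{a_2}^{k_2}(b_1)$. Deleting $a_1$ and $a_2$, we get a
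sparse tuple with curves
$$(a_3,\ldots,a_m,x,b_2,\ldots,b_m).$$
Now $b_1$ is disjoint from $a_3,\ldots,a_m$ and $b_2,\ldots,b_m$. So
\eqref{ineq} gives $i(x,a_j)=0$ for $j\ge3$, and
$$i(x,b_j)=|k_1|\,i(a_1,b_j)+|k_2|\,i(a_2,b_j)\qquad(j\ge2).$$
For $m=2$ we get $i(x,b_2)\ge2$, a contradiction. For $m>2$ the new tuple
is bipartite and its graph is a cycle of length $2m-2$, so the induction
applies.

\subsection{Cartan matrix}
Assume in this subsection and the next that all exponents are positive, and
orient the curves. Let $V=\BR^n$, with basis $r_1,\ldots,r_n$. Define a
linear map $p:V\to H_1(S,\BR)$ and a symmetric bilinear form $B$ on $V$ by
\begin{equation}\label{form}
p(r_i)=[a_i],\qquad B(r_i,r_i)=2/k_i,\qquad
B(r_i,r_j)=\omega(a_i,a_j)\quad\text{for }i<j.
\end{equation}
For exponents equal to $1$ this is the symmetrized Seifert form of
singularity theory. The {\it Cartan matrix} is $C=\{k_iB(r_i,r_j)\}_{i,j}$.
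It has integer entries, so the reflections $s_i(x)=x-k_iB(r_i,x)r_i$
preserve both $B$ and $\BZ^n$. Put $\bs=(s_1,\ldots,s_n)$.

The relations \eqref{form} follow the Hurwitz action, with $p$ and $B$
unchanged. Indeed, put $e=\omega(a_i,a_{i+1})=B(r_i,r_{i+1})$. The $i$-th
generator replaces the classes $([a_i],[a_{i+1}])$ of the curves of $\bt$,
and the roots $(r_i,r_{i+1})$ of the reflections of $\bs$, by
$$([a_{i+1}]-k_ie[a_i],\ [a_i])\qquad\text{and}\qquad
(r_{i+1}-k_ie\,r_i,\ r_i).$$
The coefficients are the same, so the relations for $p$ and for the
pairings with the other positions are preserved. The two new classes pair
to $-e$, and so do the two new roots. The lengths of the roots are
exchanged along with the exponents. The inverse move is checked in the same
way. We may also reverse the orientation of any $a_i$ if we change the sign
of $r_i$. Throughout, the roots remain a basis of $\BZ^n$.

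\subsection{Monodromy}
Write $C=U+L$, with $U$ upper and $L$ lower triangular, both unipotent.
Then $U-L=\{k_i\omega(a_i,a_j)\}_{i,j}$. The maps
$$\tau_i(x)=x-\bigl((U-L)x\bigr)_i\,r_i$$
satisfy $p\tau_i=t_ip$ and fix $\ker p$ pointwise. Let
$\tau=\tau_1\cdots\tau_n$. Computing the coordinates of $y=\tau(x)$ from
the last to the first, we find
$y_i=x_i+\sum_{j<i}L_{ij}x_j-\sum_{j>i}U_{ij}y_j$, that is, $Uy=Lx$. Hence
\begin{equation}\label{det}
\tau=U^{-1}L\qquad\text{and}\qquad\det C=\det(1+\tau).
\end{equation}
Up to sign, this is the classical formula for a Coxeter element (see
\cite{ACampo,Coleman}).

\subsection{Dynkin tuples}
\begin{definition}
A tuple of twists is a Dynkin tuple if each of its components is either a
single twist (type $A_1$), or is bipartite, has exponents of one sign, has
curves meeting pairwise at most once, and is of one of the following kinds:
\begin{itemize}
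\item its graph is a Dynkin diagram of type $A$, $D$ or $E$, and all
$|k_i|$ are $1$;
\item its graph is a path, with $|k_i|=2$ at one end and $|k_i|=1$
elsewhere (type $B$);
\item it has two entries, with $|k_i|$ equal to $1$ and $3$ (type $G_2$).
\end{itemize}
\end{definition}
A curve may occur several times. Within a component this can happen only at
leaves attached to the same vertex, since equal curves have the same
neighbours.

We need three results on a finite real reflection group $W$ of rank $d$.
Recall from \cite{Carter} that each element of $W$ is a product of at most
$d$ reflections, and that a product of reflections is a shortest such
expression exactly when the roots are linearly independent.
\begin{enumerate}
\item[(a)] The orbit of a tuple of more than $d$ reflections contains a
tuple whose first two entries are equal \cite[Corollary 1.4]{LR}.
\item[(b)] The orbit of a tuple of $d$ reflections generating $W$ contains
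a concatenation of two tuples, each with pairwise orthogonal roots. We use
this only for Weyl groups. The product $w$ of the tuple has no nonzero
fixed vector, and by \cite{Carter} it has an expression of this shape with
$d$ factors. By \cite[Theorem 1.1]{BGRW}, the shortest expressions of $w$
form a single orbit as soon as one of them generates $W$.
\item[(c)] Let $W$ be irreducible, with Coxeter number $h$, and list its
simple reflections in bipartite order. The orbit of this tuple has
$d!\,h^d/|W|$ elements (the formula of Looijenga and Deligne, see
\cite{CS}). The orbit of the corresponding tuple of generators of the Artin
group of $W$ projects bijectively onto it \cite[\S2.2]{Bessis}.
\end{enumerate}

\subsection{The main theorem}
When all exponents are $1$, the next theorem lists the Lefschetz fibrations
over the disc whose liftable braids have finite index, and computes that
index. For instance, the alternating tuples of \cite{J1} of lengths $2,3,4$
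are equivalent to Dynkin tuples of types $A_2,A_3,D_4$, with
$\kappa=1,2,6$ in the notation below. The formula gives $3$, $16/2=8$ and
$162/6=27$.

\begin{theorem}
The Hurwitz orbit of a tuple $\bt$ of $n$ twists on $S$ is finite if and
only if it contains a Dynkin tuple. Its cardinality is then
$$\frac{n!}{\kappa}\prod_j\frac{h_j^{n_j}}{|W_j|}.$$
Here $W_j$, $n_j$, $h_j$ are the Weyl groups, ranks and Coxeter numbers of
the components of the Dynkin tuple, and $\kappa$ is the number of
permutations of its entries which leave it unchanged.

If all exponents are $1$, the orbit is finite if and only if none of its
tuples contains two curves meeting more than once.
\end{theorem}
\begin{proof}
We first reduce to a connected tuple, using the description of the orbit by
shuffles. In a component with at least two entries, each curve meets
another one, in every tuple of the orbit. Such a curve therefore never
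occurs in the orbit of a different component. So two shuffles coincide only
when they differ by a permutation of equal components of type $A_1$, and
the formula follows from the connected case. The other assertions clearly
reduce to that case as well. Each of the conditions in the theorem implies
that the exponents of a connected tuple have one sign. Reversing the
orientation of $S$ if necessary, we take them positive.

\smallskip
{\it If the orbit is finite, $B$ is positive semidefinite.} We argue on
principal minors as in \cite{Michel}. A nonzero power of $t_1\cdots t_n$
fixes every curve $a_i$, so its square fixes every class $[a_i]$. Thus
$\tau$ has finite order on $V/\ker p$, and it is trivial on $\ker p$. Its
eigenvalues are therefore roots of unity. Since $\tau$ is real, \eqref{det}
gives $\det C\ge0$. Every principal submatrix of $C$ is the Cartan matrix
of a subsequence, which again has finite orbit. So all principal minors of
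$C$, and hence of $B$, are nonnegative, as required.

\smallskip
{\it If $\bt$ is sparse and $B$ is positive semidefinite, then $B$ is
positive definite.} This step does not use connectedness. Let $R$ be the
radical of $B$; it is a rational subspace. On $V/R$ the $s_i$ preserve a
lattice and a positive definite form, so they generate a finite reflection
group, of rank $n-\dim R$. Suppose $R\ne0$. By (a), we may assume after
Hurwitz moves that $r_1$ and $r_2$ are proportional modulo $R$. Then
$B(r_1,r_2)^2=B(r_1,r_1)B(r_2,r_2)$. By \eqref{form} this reads
$k_1k_2\,\omega(a_1,a_2)^2=4$, which is impossible in a sparse tuple.

\smallskip
{\it If $\bt$ is sparse and $B$ is positive definite, the orbit contains a
Dynkin tuple.} The $s_i$ now generate a Weyl group of rank $n$. By (b), we
may assume after Hurwitz moves that $\bs$ is a concatenation of two tuples
with pairwise orthogonal roots. In a sparse tuple
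$i(a_i,a_j)=|B(r_i,r_j)|$ for $i\ne j$, so $\bt$ is bipartite. As shown
above, its graph is then a forest, hence a tree. We can therefore choose
the orientations so that $B(r_i,r_j)=-1$ along every edge. Now $C$ is an
indecomposable Cartan matrix of finite type, in whose diagram the edge $ij$
has multiplicity $k_ik_j$. Such a diagram has at most one multiple edge,
and every edge at a vertex with $k_i>1$ is multiple. So, for $n\ge2$, a
vertex with $k_i>1$ is a leaf. This excludes $F_4$ and leaves exactly the
list in the definition.

Since a tuple with finite orbit is sparse, these three steps show that a
finite orbit contains a Dynkin tuple.

\smallskip
{\it The orbit of a Dynkin tuple is finite.} Let $\bt$ be a connected
Dynkin tuple; we may assume $n\ge2$. Orient the curves so that
$B(r_i,r_j)\le0$ for $i\ne j$. Then $\bs$ is a bipartite list of the simple
reflections of a Weyl group $W$. The $t_i$ satisfy the relations of the
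Artin group of $W$. For the multiple edges, note that $xyx=yxy$ implies
$(x^2y)^2=(xy)^3$ and $(x^3y)^3=(xy)^6$, and that $(xy)^3$ commutes with
$x$ and $y$; this gives the relations of lengths $4$ and $6$. By (c), there
is thus an equivariant map $\varphi$ from the orbit of $\bs$ onto the orbit
of $\bt$, with $\varphi(\bs)=\bt$. In particular the orbit of $\bt$ is
finite.

\smallskip
{\it The cardinality.} The orbit of $\bs$ has $n!\,h^n/|W|$ elements, and
all fibres of $\varphi$ have the same size. We must show that the fibre
over $\bt$ has $\kappa$ elements.

For a permutation $\pi$, write $\bs_\pi$ and $\bt_\pi$ for the permuted
tuples. Suppose that $i$ and $\pi(i)$ have the same neighbours for every
$i$. Then $\pi$ preserves the two halves of $\bt$, so it is realized by
exchanges of adjacent commuting entries. Hence $\bs_\pi$ lies in the orbit
of $\bs$, and $\varphi(\bs_\pi)=\bt_\pi$. This applies to the $\kappa$
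permutations with $\bt_\pi=\bt$, and gives $\kappa$ distinct elements of
the fibre.

Conversely, let a braid fix $\bt$ and send $\bs$ to $\bs'$. With suitable
signs, the roots $r'_i$ of $\bs'$ form a basis of $\BZ^n$ satisfying
\eqref{form} for the same oriented curves. So $g:r_i\mapsto r'_i$ is an
isometry with $pg=p$. It normalizes $W$, because $\bs'$ generates $W$.

The matrix $2-C$ is nonnegative and irreducible. By the Perron--Frobenius
theorem, there is a vector $x$ with positive coordinates and
$Cx=\lambda x$, where $\lambda<2$. Also $\lambda>0$, as $B$ is positive
definite. Since $B(r_i,x)=\lambda x_i/k_i>0$, the vector $x$ lies in the
open fundamental chamber. Now let $y\in\ker p$. Then $(U-1)y=(L-1)y$.
Because $\bt$ is bipartite, the two sides are supported on different
halves, so both vanish and $Cy=2y$. Therefore
$$B(x,y)=2\sum_ix_iy_i/k_i=\lambda\sum_ix_iy_i/k_i,$$
which forces $B(x,y)=0$. The image of $g-1$ lies in $\ker p$, so
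$B(x,gv)=B(x,v)$ for all $v$, and $g$ fixes $x$.

It follows that $g$ preserves the fundamental chamber, and so permutes the
$r_i$ up to positive scalars. These scalars are $1$, as $g$ preserves
$\BZ^n$. Thus $\bs'=\bs_\pi$ for a permutation $\pi$ with
$[a_{\pi(i)}]=[a_i]$. In particular $i$ and $\pi(i)$ have the same
neighbours, whence $\bt_\pi=\varphi(\bs')=\bt$. This proves the formula.

\smallskip
{\it The last assertion.} Let all exponents be $1$. The stated condition
means that $\bt$ is sparse, so it is necessary. For sufficiency, it is
enough by the above to show that $B$ is positive definite for every sparse
tuple, connected or not. We use induction on $n$ and Ovsienko's argument on
critical quadratic forms (see \cite[\S1.0]{Ringel}).

The form $q(z)=B(z,z)/2$ is integer-valued on $\BZ^n$. If it is not
positive definite, choose $z\in\BZ^n\setminus\{0\}$ with $q(z)\le0$ and
$\sum|z_i|$ minimal. By induction no $z_i$ vanishes, and after changing
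signs all are positive. As $|B(r_i,r_j)|\le1$ for $i\ne j$, we have
$\sum z_i\ge3$. Minimality gives $q(z-r_i)\ge1$, that is,
$B(z,r_i)\le q(z)$. Hence
$$2q(z)=\sum_iz_iB(z,r_i)\le q(z)\sum_iz_i.$$
This forces $q(z)=0$, and then $B(z,r_i)=0$ for all $i$. So $z$ lies in the
radical. By induction $B$ is positive definite on the span of
$r_1,\ldots,r_{n-1}$, which is a complement to $\BR z$. Thus $B$ is
positive semidefinite and degenerate, which was shown above to be
impossible for a sparse tuple.
\end{proof}

\subsection{Two consequences}
The bound $n\le4$ found in genus one extends as follows.
\begin{corollary}
If $S$ has genus $g\ge1$, a connected tuple of twists with finite orbit has
at most $2g+2$ entries, and this bound is attained.
\end{corollary}
\begin{proof}
We may take a Dynkin tuple. The matrix $\{\omega(a_i,a_j)\}$ has rank at
most $2g$. Its corank is that of the adjacency matrix of the graph. This is
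at most $2$ in type $D$, and at most $1$ for a path and in type $E$. A
chain of $2g+1$ curves with the last one repeated has type $D_{2g+2}$.
\end{proof}

The theorem also applies to the braid systems of \cite{Ito}, on any number
of strands, when their entries are powers of half-twists. Let
$b_1,\ldots,b_{m-1}$ be the standard generators of the braid group on
$m\ge3$ strands.
\begin{corollary}
Consider a tuple of $n\ge2$ nonzero powers of half-twists which cannot be
split into two nonempty subsequences commuting with each other. Its orbit
is finite if and only if, up to Hurwitz moves, simultaneous conjugation and
a change of sign of all exponents, it is one of
\begin{gather*}
(b_1,\ldots,b_n),\qquad (b_1,\ldots,b_{n-1},b_{n-1})\ \ (n\ge3),\qquad
(b_1,\ldots,b_{n-1},b_n^2),\\
(b_1,b_2,b_2,b_2),\qquad(b_1,b_2,b_2^2),\qquad(b_1,b_2^3).
\end{gather*}
\end{corollary}
\begin{proof}
Let $S$ be the double cover of the disc branched at the $m$ marked points.
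By the theorem of Birman and Hilden \cite[\S9.4]{FM}, the braid group
embeds in $\Mod(S)$, and the half-twist on an arc becomes the Dehn twist
about its preimage. Our tuple becomes a connected tuple of twists. So we
only have to list the connected Dynkin tuples made of such curves.

Give $S$ a hyperbolic metric with geodesic boundary, invariant under the
covering involution. The geodesic representatives of our curves are
reversed by the involution, so they are again preimages of arcs. Two
distinct curves are therefore disjoint exactly when their arcs are, and
meet once exactly when their arcs meet only in one common end. Hence each
curve of a Dynkin tuple has at most two distinct curves as neighbours. This
excludes type $E$, and forces two leaves to coincide in type $D$. The only
other possible coincidences are between the ends of $A_3$, the ends of
$B_3$, or all three leaves of $D_4$. The distinct arcs form a chain, which
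is standard up to conjugation.

This gives the list up to the order of the entries, and the order does not
matter. Indeed, any two orderings of the vertices of a tree are related by
cyclic rotations and by exchanges of consecutive non-adjacent vertices. Up
to simultaneous conjugation, both operations are realized by Hurwitz moves.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACampo} N.~A'Campo, ``Sur les valeurs propres de la transformation
de Coxeter'', {\sl Invent. Math. \bf 33} (1976), 61--67.
\bibitem{BGRW} B.~Baumeister, T.~Gobet, K.~Roberts and P.~Wegener, ``On the
Hurwitz action in finite Coxeter groups'', {\sl J. Group Theory \bf 20}
(2017), 103--131.
\bibitem{Bessis} D.~Bessis, ``The dual braid monoid'', {\sl Ann. Sci.
\'Ecole Norm. Sup. \bf 36} (2003), 647--683.
\bibitem{Carter} R.~W.~Carter, ``Conjugacy classes in the Weyl group'',
{\sl Compositio Math. \bf 25} (1972), 1--59.
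\bibitem{CS} G.~Chapuy and C.~Stump, ``Counting factorizations of Coxeter
elements into products of reflections'', {\sl J. London Math. Soc. \bf 90}
(2014), 919--939.
\bibitem{Coleman} A.~J.~Coleman, ``Killing and the Coxeter transformation
of Kac-Moody algebras'', {\sl Invent. Math. \bf 95} (1989), 447--478.
\bibitem{Ebeling} W.~Ebeling, ``A note on distinguished bases of
singularities'', {\sl Topology Appl. \bf 234} (2018), 259--268.
\bibitem{FM} B.~Farb and D.~Margalit, ``A primer on mapping class groups'',
{\sl Princeton University Press}, 2012.
\bibitem{HT} H.~Hamidi-Tehrani, ``Groups generated by positive multi-twists
and the fake lantern problem'', {\sl Algebr. Geom. Topol. \bf 2} (2002),
1155--1178.
\bibitem{Humphries} S.~P.~Humphries, ``Finite Hurwitz braid group actions
on sequences of Euclidean reflections'', {\sl J. Algebra \bf 269} (2003),
556--588.
\bibitem{Ito} T.~Ito, ``Finite orbits of Hurwitz actions on braid
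systems'', {\sl Osaka J. Math. \bf 48} (2011), 613--632.
\bibitem{J1} F.~Jackson, ``How large is the braid monodromy of low-genus
Lefschetz fibrations?'', arXiv:2510.04389.
\bibitem{J2} F.~Jackson, ``Universal braids for elliptic fibrations: from
character varieties to Coxeter's factor groups'', arXiv:2608.19138.
\bibitem{LR} J.~B.~Lewis and V.~Reiner, ``Circuits and Hurwitz action in
finite root systems'', {\sl New York J. Math. \bf 22} (2016), 1457--1486.
\bibitem{Michel} J.~Michel, ``Hurwitz action on tuples of Euclidean
reflections'', {\sl J. Algebra \bf 295} (2006), 289--292.
\bibitem{Ringel} C.~M.~Ringel, ``Tame algebras and integral quadratic
forms'', {\sl Lecture Notes in Math. \bf 1099}, Springer, 1984.
\end{thebibliography}
\end{document}
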